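# Unreliable Comparisons Cost Only a Constant Factor in Sublinear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every comparison is answered incorrectly with a known constant probability $p<\frac12$, independently of all others. An algorithm that uses $T$ reliable comparisons can be protected by repeating each comparison $O(\log T)$ times, and this overhead is unavoidable even for the median [6]. For the approximate minimum and the approximate $k$-th smallest element, specially designed algorithms avoid it [16, 10].

We prove that this is a general phenomenon. Every algorithm that makes $T\le n^{1-\Omega(1)}$ reliable comparisons on $n$ shuffled elements and returns $m$ of them can be simulated with expected $O(T+m\log T)$ unreliable comparisons. The two output distributions differ by at most $T^{-c}$ in total variation, for any constant $c$. The same holds for every $T$ if the algorithm samples with replacement, and for inputs made of up to $T^{1-\Omega(1)}$ labelled groups. As an application, expected $O(\frac kn\varepsilon^{-2}\log\frac1Q)$ unreliable comparisons, the optimal number for approximating the single rank $k$ in sublinear time, suffice to approximate all ranks up to $k$ at once with probability $1-Q$.

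## 1 Introduction

We ask when comparison faults are free, that is, when they raise the complexity of a problem by only a constant factor.

The input is a totally ordered set $S$, partitioned into known *groups* $S_1,\dots,S_r$. In selection problems $r=1$, while a two-sample statistic has $r=2$. An *unreliable* comparison gives the wrong answer with a known constant probability $p<\frac12$. All faults are independent, even when a pair is compared again. We count only comparisons.

Feige, Raghavan, Peleg and Upfal [6] showed that faults are not free in general. With constant failure probability, the median of $n$ elements takes $\Theta(n\log n)$ unreliable comparisons but only $\Theta(n)$ reliable ones. They also gave the following search procedure.

**Theorem 1** ([6]). *An element can be located in a sorted list of $N$ elements, with failure probability at most $Q$, using $O(\log\frac NQ)$ unreliable comparisons.*

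Approximation changes the picture. Leucci and Liu [16] found one of the $n\varepsilon$ smallest elements with expected $O(\varepsilon^{-1}\log\frac1Q)$ unreliable comparisons. Huang, Liu and Rutschmann [10] found an element with rank in $(k-n\varepsilon,k+n\varepsilon]$ with expected $O(\frac kn\varepsilon^{-2}\log\frac1Q)$, for $n\varepsilon\le k\le\frac n2$. In the sublinear range, both bounds are optimal even without faults. Both algorithms are tailored to their problems, so they leave open whether selection is special or whether sublinear algorithms tolerate faults in general.

To state the question precisely, we define a *reliable algorithm* $\mathcal A$. It draws uniformly random elements from groups of its choice and makes at most $T$ fault-free comparisons between them. It then outputs a message and at most $m$ of the drawn elements. It learns about the elements only through comparisons. There are two modes of drawing.

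- **Without replacement.** Every comparison algorithm has this form once each group is shuffled. Shuffling is harmless whenever correctness depends only on the order and the groups.
- **With replacement.** Each draw carries an independent uniform tag in $(0,1]$, hidden from $\mathcal A$, that breaks ties.

**Remark 2.** Repeating each comparison a constant number of times leaves a constant fraction of the answers wrong. This can hide rank differences of order $n/\sqrt T$, which a reliable algorithm is able to resolve. For an arbitrary $\mathcal A$, we also cannot tell which wrong answers matter.

### 1.1 Our Contributions

Our main result is a simulation with constant overhead. The hidden constants depend only on $p$, $\alpha$ and $c$.

**Theorem 3.** *Fix $\alpha\in(0,1]$ and $c\ge1$. Let $\mathcal A$ be a reliable algorithm that either draws with replacement, or draws without replacement from groups of at least $T^{1+\alpha}$ elements each. There is an algorithm that performs expected*
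$$O(T+rT^{\alpha}+m\log T)$$
*unreliable comparisons and whose output, on every input, is within total variation distance $T^{-c}$ of the output of $\mathcal A$.*

Thus faults are free for every order problem that is solvable with $T\le n^{1-\Omega(1)}$ comparisons and returns $O(T/\log T)$ elements. For example, apply the theorem to the textbook algorithm that runs linear-time selection [2] on a sample. This gives the $O(\frac kn\varepsilon^{-2})$ bound for constant $Q$, the main technical step of [10].

The theorem also yields bounds that, to our knowledge, are new. Section 5 shows that all ranks up to $k$ can be approximated for the price that [10] pays for one. It also estimates the Kolmogorov–Smirnov distance between two groups with expected $O(\varepsilon^{-2}\log\frac1Q)$ unreliable comparisons.

The simulation does not try to compare fixed elements correctly. It runs $\mathcal A$ on *virtual* elements, each described by an interval that shrinks only when a comparison requires it. A real element, called the body, guides each virtual element to its next interval. The body is occasionally misplaced, which would bias the process. We cancel this bias *exactly* by a repair step that is expensive but rare. A virtual element is tied permanently to a real one only after its interval has been halved $\Theta(\log T)$ times, and by then it has paid for a careful search.

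The result has limits. It uses the exact value of $p$, as does [10], and it bounds the expected cost. For drawing without replacement, we leave open the range between $n^{1-\Omega(1)}$ and $n/2$ comparisons.

Section 2 fixes notation. Section 3 gives the top level of the simulation, and Section 4 implements its two operations. Section 5 contains the applications, and Section 6 discusses lower bounds. Routine proofs are in the appendix.

### 1.2 Brief Literature

The logarithmic overhead is necessary for almost all Boolean functions [18]. See [7, 1] for further lower bounds of this kind. Constant overhead is known for particular problems, including searching, minimum finding and sorting [6, 8], and estimating the fraction of positive coins in a population [15]. We know of no earlier constant-overhead simulation for arbitrary sublinear comparison algorithms.

Several of our ingredients come from earlier work. Revealing random numbers only as far as comparisons require goes back to von Neumann; see [14]. Producing an exact coin from a coin of unknown bias is the Bernoulli factory problem [13, 17], and we use Huber's solution [11]. Turning corrupted samples into clean ones is the goal of sampling correctors [3]. In Section 5, the level-by-level estimation follows the multilevel Monte Carlo method [9] and is related to quantile sketches [12]. The final verification there follows the trial-and-error method of [16, 10]. For background on faulty comparisons, see [4, 5].

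## 2 Preliminary

Let $\mu$ denote the uniform probability measure on the group under discussion. When drawing is with replacement, we identify the group $S_g$ with $S_g\times(0,1]$, ordered lexicographically. Distinct draws are then distinct almost surely. In both modes, one element has measure at most $T^{-1-\alpha}$. The *position* of $z$ is $\operatorname{pos}(z)=\mu\{y:y\le z\}$.

All comparisons are tests of the form "$z\le y$?". If $z$ and $y$ are the same input element, we compute the answer and flip it ourselves with probability $p$. Hence every test errs with probability exactly $p$.

We assume that $r,m\le T$ and that $T$ exceeds a large constant. Otherwise, repeating each comparison $O(\log T)$ times already proves Theorem 3. Draws that are neither compared nor output can be ignored, so $\mathcal A$ draws at most $3T$ elements.

Put $R=T^{c+3}$. A *careful search* is the search of Theorem 1 with failure probability $R^{-3}$. On our lists it costs $O(\log T)$.

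**Lemma 4** (Huber [11]). *Given $\eta>0$ and a coin of unknown bias $b$ with $2b\le1-\eta$, one can toss a coin of bias exactly $2b$ using expected $O(1/\eta)$ tosses of the given coin.*

## 3 Top Level of Algorithm

Let $d_0=0$, let $d_i=2^{i-1}$ for $i\ge1$, and let $K_i=2^{d_i}$. Let $\ell$ be the largest index with $K_\ell^{15}\le T^\alpha$, and put $M=K_\ell$. Then $d_\ell=\Theta(\log T)$. The elements drawn by $\mathcal A$ from one group have total measure at most
$$3T^{-\alpha}\le M^{-13}.\tag{1}$$

We first choose $M-1$ *pivots* in each group. They cut the group into $M$ intervals, called *leaves*, each open on the left and closed on the right.

**Lemma 5.** *With $O(rT^\alpha)$ comparisons, we can choose the pivots and sort the pivots of all groups into one list. If all careful searches are correct, then with probability at least $1-R^{-2}$ every leaf has measure between $\frac1{2M}$ and $\frac2M$.*

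Until the end of this section, and throughout Section 4, we assume that the leaves satisfy these bounds and that all careful searches are correct.

Build a complete binary tree on the leaves of each group, and identify a *node* with the union of its leaves. A node of depth $j$ has measure between $2^{-j-1}$ and $2^{1-j}$. The $K_i$ nodes of depth $d_i$ are the *cells of stage $i$*.

Consider a *reference experiment* in which the elements of $\mathcal A$ are really drawn but kept hidden. Each starts in the stage-0 cell, which is its whole group. Two operations disclose information about an element $x$.

- $\mathrm{Refine}(x)$ applies when $x$ is known to lie in a cell $J$ of stage $i-1<\ell$. It discloses the stage-$i$ cell $J'\subseteq J$ that contains $x$.
- $\mathrm{Settle}(x)$ applies when $x$ is known to lie in a leaf. It discloses $x$ itself and inserts it into the sorted list of pivots and settled elements.

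Let $u_{J'}$ be the measure of the drawn elements already known to lie in $J'$. Let $u$ be the sum of $u_{J'}$ over the stage-$i$ cells $J'\subseteq J$.

**Lemma 6.** *Given everything disclosed so far, $\mathrm{Refine}(x)$ returns $J'$ with probability*
$$\pi(J')=\frac{\mu(J')-u_{J'}}{\mu(J)-u},$$
*and $\mathrm{Settle}(x)$ returns a uniformly random element of the leaf that has not been settled before.*

*Proof.* For Refine, condition further on the identities of the elements known to lie in a stage-$i$ cell inside $J$. Every other disclosed fact about this group places an element in a set that contains $J$ or is disjoint from $J$. These facts are invariant under permutations of the remaining elements of $J$. So $x$ is uniform on those remaining elements, which gives $\pi$. The same argument applies to Settle. ∎

Section 4 reproduces these conditional distributions exactly, without any hidden elements. This is why we call the elements of $\mathcal A$ virtual. The cost is as follows.

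**Lemma 7.** *Both operations can be implemented with exactly the conditional distributions of Lemma 6. Given everything disclosed so far, a Refine to stage $i$ takes expected $O(d_i)$ unreliable comparisons, and a Settle takes expected $O(\log T)$.*

Each unsettled element has an *exposed node*, initially the root, which always contains its current cell. To *advance* $x$, we do the following.

- If the exposed node is a leaf, call $\mathrm{Settle}(x)$.
- Otherwise, replace the exposed node by the child that contains $x$. If the exposed node equals the current cell, call $\mathrm{Refine}(x)$ first.

The simulation runs $\mathcal A$ with two rules.

1. When $\mathcal A$ compares $x$ and $y$, proceed in rounds. In each round, advance those of $x$ and $y$ that are unsettled. Stop as soon as the exposed nodes and the sorted list determine the answer, and give it to $\mathcal A$.
2. When $\mathcal A$ outputs $x$, advance $x$ until it is settled, and output the resulting element.

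In the reference experiment all answers are true. By Lemma 7, the simulation therefore has exactly the output distribution of $\mathcal A$. It remains to bound the cost.

**Lemma 8.** *Each comparison of $\mathcal A$ takes expected $O(1)$ rounds.*

*Proof.* By Lemma 7, we may work in the reference experiment. All decisions depend only on the exposed nodes, the settled elements and the coins of $\mathcal A$. Condition on this history.

Suppose that the exposed node of $x$ has depth $j$ and is not a leaf. Given also the identities of all other drawn elements, $x$ is uniform on the rest of that node. By (1), it lies in a prescribed child with probability at least
$$\frac{2^{-j-2}-M^{-13}}{2^{1-j}}\ge\frac1{10}.$$

At most two rounds of a comparison contain a Settle. Consider any other round. If both elements are unsettled, let $s_x$ and $s_y$ be the pivots that split their exposed nodes, and assume $s_x\le s_y$. With probability at least $\frac1{100}$, the round reveals $x\le s_x\le s_y<y$ and ends the comparison. If $y$ is settled, then with probability at least $\frac1{10}$ the round puts $x$ on the side of $s_x$ opposite to $y$, which also ends it. Hence the expected number of rounds is at most 102. ∎

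The expected total number of advances is thus $O(T+m\log T)$. Consider an element that is advanced $j$ times. It is refined only to stages $i$ with $d_{i-1}<j$, and the values $d_i$ of these stages sum to at most $4j$. It is settled only if $j>d_\ell=\Theta(\log T)$. By Lemma 7, each advance therefore costs expected $O(1)$ comparisons in the amortized sense. With Lemma 5, the expected total is $O(T+rT^\alpha+m\log T)$.

Finally, we remove the two assumptions. Abort the simulation once it has made $R$ comparisons. Couple it with the run in which every careful search returns the correct answer. At most $R$ careful searches take place, so with probability at least $1-2R^{-2}$ the two runs agree and the leaves satisfy Lemma 5.

The exceptional event adds at most $2R^{-1}$ to the expected cost. The run analysed above has expected cost $O(T^2)$, so by Markov's inequality it is aborted with probability $O(T^{-c-1})$. The total variation distance is therefore at most $T^{-c}$. This proves Theorem 3, given Lemma 7.

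## 4 Exact Refinement

We now prove Lemma 7. Fix one group. Uniform draws made by the simulator in this section are independent, with replacement.

For $i\ge1$, let $\Lambda_i(z)$ be the stage-$i$ cell reported by the search of Theorem 1. We run the search on $z$ and the $K_i-1$ pivots that separate these cells, with failure probability $K_i^{-27}$. One call costs $O(d_i)$. These searches are not careful, and we make no assumption that they are correct.

Every test errs with probability exactly $p$. So the distribution of $\Lambda_i(z)$ depends only on the stage-$i$ cell $C$ that contains $z$, through a known matrix
$$W_i(C,D)=\Pr[\Lambda_i(z)=D].$$
We also write $W_i(z,D)$ for this entry.

Let $J$ be a cell of stage $i$. An element $z$ *passes* $J$ if independent calls $\Lambda_1(z),\dots,\Lambda_i(z)$ all report cells that contain $J$. The probability of passing has the same value for all $z\in J$, and this value is at least $1-\sum_{j\ge1}K_j^{-27}\ge\frac12$. Divide the passing probability by this value to obtain a function $f_J$. Then
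$$f_J=1\ \text{ on }J,\qquad 0\le f_J\le2K_i^{-27}\ \text{ outside }J.\tag{2}$$
For the root, $f_J=1$ everywhere. The function $f_J$ is constant on each stage-$i$ cell, and its values are known.

Let $\nu_J$ be the distribution with density proportional to $f_J$. A *fresh body* for $J$ is obtained by drawing uniform elements until one passes $J$. It has distribution $\nu_J$ and costs expected $O(K_id_i)$ comparisons.

Every unsettled virtual element carries a real element, its *body*. We maintain the following invariant.

> Given everything disclosed so far, the bodies are independent, and the body of an element with current cell $J$ has distribution $\nu_J$.

A new virtual element receives a uniform body, so the invariant holds initially.

### 4.1 The Operation Refine

Let $x$ have a current cell $J$ of stage $i-1$ and a body $z$. Write $K=K_i$ and $\theta=K^{-5}$. For each stage-$i$ cell $J'\subseteq J$, define
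$$g_{J'}(y)=f_J(y)\,W_i(y,J'),\qquad q(J')=\frac{\mathbb E\,g_{J'}}{\mathbb E f_J},$$
where the expectations are over a uniform element. Thus $q(J')$ is the probability that $\Lambda_i(z)=J'$. The operation has two steps.

1. Compute $J'=\Lambda_i(z)$. If $J'\subseteq J$, then with probability $1-\theta$ move $x$ to $J'$, keep its body, and stop.
2. (*Repair.*) If Step 1 did not stop, choose a stage-$i$ cell $J'\subseteq J$ with probability proportional to $\pi(J')-(1-\theta)q(J')$. Move $x$ to $J'$ and give it a fresh body for $J'$.

The repair weights depend on the unknown measures of the cells. The next lemma shows that we can nevertheless sample from them exactly.

**Lemma 9.** *The repair weights are positive, and the cell in Step 2 can be chosen with exactly the stated distribution using expected $O(K^4d_i)$ comparisons.*

*Proof.* For a stage-$i$ cell $J'\subseteq J$, define
$$h(y_1,y_2)=\frac1\theta\Big[\big(\mathbf 1_{J'}(y_1)-u_{J'}\big)f_J(y_2)-(1-\theta)\,g_{J'}(y_1)\big(\mathbf 1_J(y_2)-u\big)\Big].$$
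Let $w(J')$ be the mean of $h$ over two independent uniform elements. Then
$$w(J')=\frac{(\mu(J)-u)\,\mathbb Ef_J}{\theta}\,\big(\pi(J')-(1-\theta)q(J')\big).$$
The first factor is positive and does not depend on $J'$. So it suffices to sample $J'$ with probability proportional to $w(J')$.

We first bound $h$ and $w$. Put $\xi=K^{-13}$. We claim that
$$|f_J-\mathbf 1_J|\le\xi,\qquad|g_{J'}-\mathbf 1_{J'}|\le\xi,\qquad0\le u_{J'}\le u\le\xi.\tag{3}$$
The first bound is trivial for $i=1$. For $i\ge2$, it follows from (2) because $K=K_{i-1}^2$. The second follows from the first and the error bound of $\Lambda_i$. The third follows from (1).

By (3), each of the two products in $h$, without the factor $1-\theta$, is within $3\xi$ of $\mathbf 1_{J'}(y_1)\mathbf 1_J(y_2)$. Since $K\ge2$,
$$\big|h(y_1,y_2)-\mathbf 1_{J'}(y_1)\mathbf 1_J(y_2)\big|\le\frac{6\xi}\theta=6K^{-8}\le\frac1{8K^2}.$$
Moreover, $\mu(J)\ge\mu(J')\ge\frac1{2K}$. Hence
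$$|h|\le2\qquad\text{and}\qquad w(J')\ge\frac1{8K^2}.$$

We next build a bounded unbiased estimator of $w(J')$. The function $h$ depends only on the stage-$i$ cells of its arguments, so it is a known $K\times K$ matrix. In the maximum row-sum norm, $\|W_i-I\|\le2K^{-27}\le\frac14$. Thus $W_i$ is invertible and $\|W_i^{-1}\|\le\frac43$. Put
$$\tilde h=W_i^{-1}\,h\,(W_i^{-1})^{\mathsf T}.$$
Its entries have absolute value at most $2\cdot\frac{16}9<4$.

Draw independent uniform elements $y_1,y_2$, and let $Y=\tilde h(\Lambda_i(y_1),\Lambda_i(y_2))$. Since $W_i\tilde hW_i^{\mathsf T}=h$, we have $\mathbb E[Y\mid y_1,y_2]=h(y_1,y_2)$. Therefore $\mathbb EY=w(J')$.

Now toss a coin with probability $\frac12-\frac Y8\in[0,1]$. Overall, this is a coin of bias $b=\frac12-\frac{w(J')}8$, and it costs $O(d_i)$ comparisons. We have $2b\le1-\frac1{32K^2}$. By Lemma 4, expected $O(K^2)$ independent tosses yield a coin of bias $2b$. Its complement has bias exactly $w(J')/4$.

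Finally, pick a stage-$i$ cell $J'\subseteq J$ uniformly, accept it with probability $w(J')/4$, and repeat until a cell is accepted. The accepted cell has the required distribution. The expected number of attempts is at most $32K^2$, so the expected cost is $O(K^4d_i)$. ∎

Step 1 moves $x$ to $J'$ with probability $(1-\theta)q(J')$. The repair weights sum to the probability of reaching Step 2. Hence the two steps together move $x$ to $J'$ with probability exactly $\pi(J')$.

If Step 1 stops at $J'$, the body has conditional density proportional to $g_{J'}$, and $g_{J'}$ is proportional to $f_{J'}$. So the body has distribution $\nu_{J'}$. After a repair it has this distribution by construction. No other body is examined, so the invariant is preserved.

A repair occurs only if the $\theta$-coin calls for it, or $\Lambda_i$ errs, or the body lies outside $J$. By (3), its probability is at most
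$$\theta+K^{-27}+\frac\xi{\mu(J)}\le2K^{-5}.$$
Including the fresh body, a repair costs expected $O(K^4d_i)$ comparisons. Thus Refine takes expected $O(d_i)$ comparisons.

### 4.2 The Operation Settle

Let $x$ lie in a leaf $J$. Locate its body in the sorted list by a careful search. If the body lies in $J$ and has not been settled before, insert it and declare it to be $x$. Otherwise, take a fresh body for $J$ and repeat.

By (2), $\nu_J$ is uniform on $J$. So the result is uniform on the elements of $J$ that have not been settled, as Lemma 6 requires. The other bodies are unaffected.

By (1) and (2), an attempt fails with probability at most
$$\frac{2M^{-27}+M^{-13}}{\mu(J)}\le M^{-10}.$$
A fresh body costs expected $O(M\log M)$ comparisons, so Settle takes expected $O(\log T)$. This completes the proofs of Lemma 7 and Theorem 3.

## 5 Approximate Selection of All Ranks

With Theorem 3 in hand, we only need to design reliable algorithms. In this section, drawing is with replacement. Call a list $x_1,\dots,x_s$ *good* if $|\operatorname{pos}(x_t)-t\eta|\le\eta$ for all $t$.

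**Lemma 10.** *If $s\eta\le\frac45$, a reliable algorithm finds a good list with probability at least $0.99$ using $O(s/\eta)$ comparisons.*

Apply Theorem 3 with $r=\alpha=c=1$, with $m=s$, and with $T=\Theta(s/\eta)$ at least $100$. Since $s\le1/\eta$, we have $m\log T=O(s/\eta)$. We obtain a *run* that returns a good list with probability at least $0.98$, using expected $O(s/\eta)$ unreliable comparisons.

To reach an arbitrary failure probability $Q<\frac12$, we check one run against others. A list $x'$ *confirms* a list $x$ if
$$x'_{t-3}<x_t<x'_{t+3}\qquad\text{for all }t\le s-3,$$
where the left inequality is omitted for $t\le3$. Majority votes evaluate this condition with error probability at most $0.01$, using $O(s\log s)$ comparisons.

Two good lists confirm each other. If a good list confirms $x$, then $x$ is *acceptable*, meaning that $|\operatorname{pos}(x_t)-t\eta|\le4\eta$ for all $t\le s-3$. The algorithm repeats the following trial.

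> Generate a candidate list and $\Theta(\log\frac1Q)$ further lists by independent runs. Return the candidate if more than half of the further lists are found to confirm it.

A good candidate wins each vote with probability at least $0.97$. An unacceptable one wins each vote with probability at most $0.03$. Given the candidate, the votes are independent. By the Chernoff bound, a trial returns a list with probability at least $\frac12$, and it returns an unacceptable list with probability at most $\frac Q2$. So the expected number of trials is at most 2, and the result is acceptable with probability at least $1-Q$.

Now let $1\le n\varepsilon\le k\le\frac n2$. Choose $\eta=\frac\varepsilon{20}$ and $s=\lceil\frac k{n\eta}\rceil+3$, so that $s\eta\le\frac45$. For a rank $j\le k$, return $x_t$ with $t=\lceil\frac j{n\eta}\rceil$. Its position is within $5\eta<\frac\varepsilon2$ of $\frac jn$. Its rank is $\lceil n\operatorname{pos}(x_t)\rceil$, which therefore lies in $(j-n\varepsilon,j+n\varepsilon]$. We have proved the following.

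**Theorem 11.** *Let $1\le n\varepsilon\le k\le\frac n2$ and $Q<\frac12$. Expected $O(\frac kn\varepsilon^{-2}\log\frac1Q)$ unreliable comparisons suffice to find, with probability at least $1-Q$ and simultaneously for every $j\le k$, an element with rank in $(j-n\varepsilon,j+n\varepsilon]$.*

Applying this from both ends approximates every quantile with expected $O(\varepsilon^{-2}\log\frac1Q)$ comparisons.

The proof of Lemma 10 also handles two groups. Let $F_g(y)$ be the fraction of $S_g$ that is at most $y$.

**Corollary 12.** *For $\varepsilon\le1$, expected $O(\varepsilon^{-2}\log\frac1Q)$ unreliable comparisons suffice to estimate $\max_y|F_1(y)-F_2(y)|$ within $\varepsilon$ with probability at least $1-Q$.*

## 6 Lower Bound

Huang, Liu and Rutschmann [10] proved that the single rank $k$ requires expected $\Omega(\min\{n,\frac kn\varepsilon^{-2}\log\frac1Q\})$ comparisons, even without faults. Hence Theorem 11 is optimal whenever its bound is $O(n)$.

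The median lower bound of [6] shows that Theorem 3 needs restrictions of the kind we impose. Without replacement, the median of one group of $n$ elements has $T=O(n)$ and $m=1$, but it requires $\Omega(n\log n)$ unreliable comparisons. So the hypothesis on the group sizes cannot be dropped.

With replacement, take $r$ groups of one element each. One draw per group supplies the whole input, so the median has $T=O(r)$, but it requires $\Omega(r\log r)$ unreliable comparisons. So the term $rT^\alpha$ cannot be replaced by $o(r\log r)$.

## Appendix

### A Supplementary Material for Section 3

**Proof of Lemma 5.** From each group, draw $N=\Theta(M^2\log T)$ independent uniform elements, where $N$ is a multiple of $M$. Sort them by careful insertions. Let the $t$-th pivot be the $(tN/M)$-th smallest, for $1\le t<M$.

A single element has measure at most $\frac1{8M}$. Suppose that the position of the $t$-th pivot differs from $\frac tM$ by more than $\frac1{4M}$. Then the number of draws with position at most $(t-\frac14)/M$, or the number with position at most $(t+\frac14)/M$, deviates from its mean by at least $\frac N{8M}$. By Hoeffding's inequality, this has probability at most $2e^{-N/(32M^2)}$.

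For a suitable constant in $N$, a union bound over the fewer than $rM$ pivots gives failure probability at most $R^{-2}$. If no pivot deviates in this way, every leaf has measure between $\frac1{2M}$ and $\frac3{2M}$.

Finally, sort all pivots together by careful insertions. The total cost is $O(rM^2\log^2T)=O(rT^\alpha)$. ∎

### B Supplementary Material for Section 5

**Proof of Lemma 10.** Let $C$ be a large constant. The algorithm first finds closely spaced markers and then estimates their positions.

*Markers.* Put $g=\lceil C\ln(2s)\rceil$ and draw $N=\lceil4g/\eta\rceil\ge5sg$ elements. For $t\le5s$, let $y_t$ be the $(tg)$-th smallest. Linear-time selection [2] followed by sorting finds these markers with
$$O(N+sg\log(sg))=O(s/\eta)$$
comparisons.

Call the intervals $(y_{t-1},y_t]$ *gaps*, with $y_0=-\infty$. The measure of a gap is distributed as the $g$-th smallest of $N$ uniform numbers in $(0,1]$. By the Chernoff bound, it lies in $[\frac\eta5,\frac\eta3]$ except with probability $e^{-\Omega(g)}$. So with probability at least $0.995$, all gaps satisfy this bound. Assume that they do. Then $\operatorname{pos}(y_{5s})\ge s\eta$.

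*Estimates.* Let $L$ be minimal with $2^L\ge5s$. For each level $j=0,\dots,L$, partition the gaps into at most $2^j$ *blocks* of $2^{L-j}$ consecutive gaps, the last possibly shorter. Since $2^L<10s$, a block of level $j$ has measure at most $4s\eta2^{-j}$.

For level $j$, draw
$$N_j=\big\lceil C(s/\eta)(3/4)^j\big\rceil$$
new elements. Locate each among the blocks by binary search, using at most $j+1$ comparisons. Estimate the measure of each block by its observed frequency. The total cost is $\sum_j(j+1)N_j=O(s/\eta)$.

Put $\lambda_j=2j+8$. By Bernstein's inequality, except with probability $2e^{-\lambda_j}$, the error for a given block of level $j$ is at most
$$\sqrt{\frac{8s\eta2^{-j}\lambda_j}{N_j}}+\frac{\lambda_j}{N_j}\le\eta\left(\sqrt{\frac{8\lambda_j(2/3)^j}C}+\frac{10\lambda_j(2/3)^j}C\right).$$
Here we used $s\ge2^j/10$. The failure probabilities of all blocks sum to less than $0.005$. For large $C$, the error bounds of all levels sum to at most $\frac\eta4$.

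The set of elements up to a marker is a disjoint union of at most one block per level. So the position of every marker is estimated within $\frac\eta4$.

Let $x_t$ be the marker whose estimated position is closest to $t\eta$. Some marker has true position within $\frac\eta3$ of $t\eta$. Therefore
$$|\operatorname{pos}(x_t)-t\eta|\le\tfrac\eta3+2\cdot\tfrac\eta4<\eta.\qquad∎$$

**Proof of Corollary 12.** The tags do not change the maximum, because only one of $F_1,F_2$ varies over the copies of an input element.

Put $\eta=\frac\varepsilon{10}$ and $s=\lceil\frac1{2\eta}\rceil$. Choose the markers as above, drawing from the equal mixture of the two groups. They cover the lower half of the mixture. The measure of a gap or block in either group is at most twice its measure in the mixture.

Run the estimation step for each group separately, with a larger $C$. This gives $F_1$ and $F_2$ at every marker within $\frac\eta4$, and each function varies by at most $\frac{2\eta}3$ over a gap. Treat the upper half symmetrically. The largest estimated difference at a marker is then within $\varepsilon$ of the true maximum, with probability at least $0.9$.

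This reliable algorithm makes $O(\varepsilon^{-2})$ comparisons. Apply Theorem 3 with $r=2$, $m=0$, $\alpha=c=1$ and $T\ge100$, and return the median of $O(\log\frac1Q)$ independent estimates. ∎
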